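\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\ns}{\operatorname{ns}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}
\title{Minimal NFAs and Star Height of Almost All Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be chosen uniformly among the regular languages with $m$ quotients over a fixed alphabet. We prove that, over three or more letters, with probability tending to~1 no nondeterministic finite automaton (NFA) for $L$ has fewer than $m$ states. Thus the minimal deterministic automaton of almost every language is also a minimal NFA. Over two letters we determine the size of a minimal NFA to within one state; it is at least $m-\log_2 m$. Over every alphabet with at least two letters, almost every language has star height $\Theta(m)$, and its shortest regular expression has length $2^{\Theta(m)}$. Both results rest on a theorem about atoms: a random language has many atoms in which very few quotients are uncomplemented.
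\end{abstract}
\begin{keyword}
atoms \sep minimal NFA \sep random automata \sep star height
\end{keyword}
\end{frontmatter}

\section{Introduction}

The minimal deterministic finite automaton (DFA) of a regular language can be read off from its quotients. The search for a comparable description of minimal nondeterministic finite automata (NFAs) goes back to Kameda and Weiner~\cite{KW}. Brzozowski and Tamm~\cite{BT} approached it through the \emph{atoms} of a language. They introduced the \'atomaton and atomic NFAs, and showed that some languages have no atomic minimal NFA. In the worst case no simple description can be expected, since converting a DFA to a minimal NFA is PSPACE-complete~\cite{JR}. Minimal NFAs are understood for special classes, such as the bideterministic languages~\cite{TU}; see~\cite{MMU,MU} for a unified account.

These results do not say what the minimal NFA of a typical language is. Counting does not settle the matter either: there are $2^{O(m\log m)}$ languages with $m$ quotients, and NFAs with $O(\sqrt{m\log m})$ states are already more numerous. Indeed, for a random set of words of bounded length, nondeterminism gives an almost quadratic saving~\cite{GH07}.

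We determine the typical behaviour. Fix an alphabet with $k\ge2$ letters. We say that \emph{almost all} languages have a property if, among the languages with exactly $m$ quotients, the proportion without it is $O(m^{-1/6})$. Let $\ns(L)$ be the number of states of a minimal NFA of $L$, and let $r(L)$ be the number of distinct languages $K\setminus\{\eps\}$, where $K$ is a quotient of $L$.

\begin{theorem}\label{thm:nfa}
If $k\ge3$, almost all languages satisfy $\ns(L)=m$. If $k=2$, almost all languages satisfy
\[ m-\log_2m\le r(L)\le \ns(L)\le r(L)+1 .\]
\end{theorem}

The same holds, up to a constant factor, for the nesting of loops.

\begin{theorem}\label{thm:star}
For every $k\ge2$ there is $c>0$ such that almost all languages have star height at least $cm$ and have no regular expression shorter than $2^{cm}$.
\end{theorem}

A language with $m$ quotients has star height at most $m$ and an expression of length $2^{O(m)}$. That these bounds are attained over a fixed alphabet was shown with specially built languages by Gruber and Holzer~\cite{GH08}; see also~\cite{GN}. Theorem~\ref{thm:star} says that this worst case is the typical case.

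The closest earlier work on random DFAs concerns their deterministic minimality~\cite{BDS}, the number of their atoms~\cite{DN}, and synchronization~\cite{Ber,Nic,CP,Mar}. We know of no previous linear lower bound for $\ns$ or for star height in this model. Several of our tools come from elsewhere. The moment argument of Lemma~\ref{lem:mix} is in the spirit of~\cite{FJRST,BCS}. Lemma~\ref{lem:merge} is essentially due to Martinsson~\cite{Mar}; we prove it because we need its error probability. The orientation in Lemma~\ref{lem:sigma} is that of cuckoo hashing~\cite{PR}. Lemma~\ref{lem:rank} adapts McNaughton's argument for group languages~\cite{McN}.

Section~\ref{sec:prelim} fixes notation and the random model. Section~\ref{sec:paths} studies paths in a random DFA, and Section~\ref{sec:atoms} constructs atoms with few uncomplemented quotients. Theorem~\ref{thm:nfa} is proved in Section~\ref{sec:nfa}, and Theorem~\ref{thm:star} in Section~\ref{sec:star}. Section~\ref{sec:conc} lists what remains open.

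\section{Languages, Atoms and Random Automata}\label{sec:prelim}

The alphabet $\Sig$ has $k$ letters, two of which are $a$ and $b$. DFAs are complete, and NFAs may have several initial states. The \emph{quotients} of $L$ are the languages $w^{-1}L=\{v\mid wv\in L\}$. An \emph{atom} is a non-empty intersection in which each quotient occurs either complemented or uncomplemented. An NFA is \emph{atomic} if each of its states accepts a union of atoms; in particular the minimal DFA is atomic.

Let $\cD$ be a DFA with state set $Q$ and final set $F$. We write $qw$ for the state reached from $q$ by $w$. A word $w$ \emph{merges} $x$ and $x'$ if $xw=x'w$. The sets $w^{-1}z=\{q\mid qw=z\}$ are the \emph{fibres} of $w$. We regard $\cD$ as a digraph with an \emph{edge} $(q,c)$ from $q$ to $qc$ for each letter $c$.

\begin{definition}
The \emph{profile} of a word $v$ is the set $\{q\in Q\mid qv\in F\}$.
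\end{definition}

The accessible states in the profile of $v$ give the uncomplemented quotients in the atom containing $v$. The preimage of a profile under a word is again a profile.

A \emph{fooling set} for $L$ is a family of pairs of words $(x_i,y_i)$ such that $x_iy_i\in L$, and such that for $i\ne j$ at least one of $x_iy_j$ and $x_jy_i$ is not in $L$. Its size is a lower bound on $\ns(L)$~\cite{Bir}.

From now on $\cD$ is the \emph{random DFA} on $Q=\{1,\dots,n\}$. Its transitions are independent and uniform, $F$ is an independent uniform subset of $Q$, and the initial state is~1. Let $R$ be the set of accessible states. An event holds \emph{almost surely} if its probability is $1-O(n^{-2/3})$. Constants may depend on $k$, and $n$ is always large.

Let $\nu$ be the positive root of $\nu=1-e^{-k\nu}$. The concavity of $1-e^{-kx}$ gives $k(1-\nu)<1$.

\begin{proposition}\label{prop:transfer}
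Let $n=\lceil m/\nu\rceil$. Suppose that the event ``$|R|=m$ and $L(\cD)$ does not have property $P$'' has probability $O(n^{-2/3})$. Then almost all languages have property $P$.
\end{proposition}
\begin{proof}
By the local limit law of Carayol and Nicaud~\cite{CN}, $\Pr(|R|=m)=\Theta(n^{-1/2})$. Given $|R|=m$, the accessible part is uniform among the accessible DFAs with $m$ states, up to isomorphism. The proportion of minimal DFAs among these is bounded away from zero~\cite{BDS}. Conditioning on minimality gives the uniform distribution on the languages with $m$ quotients.
\end{proof}

We use the parameters
\[
\theta=\frac{10^{-4}}{k},\qquad t=\Big\lfloor\frac{\log_kn}{300}\Big\rfloor,\qquad T=\lfloor n^{1/1000}\rfloor,\qquad \ell=\lceil C\log_kn\rceil,
\]
where the constant $C\ge1$ is chosen in Lemma~\ref{lem:mix}.

\section{Paths in a Random DFA}\label{sec:paths}

\subsection{Excess}

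The \emph{excess} of a graph is its number of edges minus its number of vertices. It equals both $\sum_v(\operatorname{outdeg}v-1)$ and $\sum_v(\operatorname{indeg}v-1)$. The words ``connected'', ``cycle'' and ``trail'' ignore directions unless we say otherwise. A connected graph has excess at least $-1$, and it has at most one cycle if and only if its excess is at most~0. A given labelled graph of excess $e$ has at most $n^{-e}$ copies in $\cD$ in expectation.

\begin{lemma}\label{lem:count}
Fix integers $j\ge1$ and $e$, and let $w_1,\dots,w_j$ have length $O(\log n)$. The expected number of tuples $(x_1,\dots,x_j)$ for which the paths reading $w_i$ from $x_i$ form a graph of excess at least $e$ is at most $n^{-e+o(1)}$.
\end{lemma}
\begin{proof}
Trace the paths in turn. A \emph{coincidence} occurs when a path starts at a vertex already seen, or takes a new edge to such a vertex. A graph of excess $e'$ has exactly $j+e'$ coincidences. Their times and the vertices they hit determine it up to isomorphism. So there are at most $s^{2(j+e')}$ such graphs, where $s=O(\log n)$ is the total number of positions on the paths. Now sum $s^{2(j+e')}n^{-e'}$ over $e'\ge e$.
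\end{proof}

A \emph{zigzag} is a walk whose steps follow the cyclic pattern: forward along $a$, backward along $a$, forward along $b$, backward along $b$. A walk is \emph{short} if it is a directed walk of length at most $3t$ or a zigzag of length at most $\log^3n$.

\begin{lemma}\label{lem:one}
Almost surely, every connected union of at most 20 short walks has at most one cycle. In particular, for $i\le3t$, at most two words of length $i$ lead from a given state to another given state.
\end{lemma}
\begin{proof}
Suppose such a union has two cycles. Start from one vertex and add the walks edge by edge, tracing each in both directions from a vertex already present. Stop when the excess reaches~1. The graph obtained consists of at most 42 segments of short walks. There are $(\log n)^{O(1)}$ choices for their lengths, directions and points of attachment, and at most $k^{60t}\le n^{1/5}$ choices for the labels of the directed ones. Each such graph occurs with probability at most $1/n$.

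For the last claim, consider a connected graph with at most one cycle. If it has no directed cycle, it has at most two directed paths between given vertices. If its cycle is directed, such paths differ only in their number of laps, and hence in length.
\end{proof}

\subsection{Mixing and Merging}

\begin{lemma}\label{lem:mix}
There is a choice of $C$ for which the following hold almost surely, where $u$ is uniform in $\Sig^\ell$.
\begin{enumerate}
\item For $d\le4$, all states $x_1,\dots,x_d$, and all distinct states $y_1,\dots,y_d$, we have $\Pr_u(x_iu=y_i\text{ for all }i)\le n^{-d+\theta}$.
\item For all $x\ne x'$, the probability that $u$ merges $x$ and $x'$, while its prefix of length $2t$ does not, is at most $n^\theta k^{-2t}$.
\item Every fibre of every word of length at most $4\ell$ has at most $n^\theta$ states.
\end{enumerate}
\end{lemma}
By conditioning on a prefix, Part~1 extends to every length greater than $\ell$.
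\begin{proof}
Put $j=\lceil11/\theta\rceil$ and $B=8j$. Given $x_1,\dots,x_d$, choose independent uniform words $u_1,\dots,u_j\in\Sig^\ell$. Let $H_i$ be the union of the paths reading $u_1,\dots,u_i$ from these states. Apply Lemma~\ref{lem:count}, average over the words, and use Markov's inequality. Almost surely, for all starting states and all $0\le e\le4j$,
\begin{equation}\label{eq:excess}
\Pr\nolimits_{u_1,\dots,u_j}(H_j\text{ has excess at least }e)\le n^{1-e}.
\end{equation}
Also, almost surely no non-empty set of at most $B$ states is closed under all letters, since $\sum_{s\le B}n^s(s/n)^{ks}=O(1/n)$. Fix $\cD$ with these properties and that of Lemma~\ref{lem:one}.

1. Suppose the probability is $p>n^{-d+\theta}$. Call $u$ \emph{successful} if $x_iu=y_i$ for all $i$. If $u_1$ is successful, then $H_1$ contains all the $x_i$ and $y_i$, and has excess at least $-d$. Read a further word with $d$ tokens moving simultaneously, and add edges to the graph as they are used. An edge is \emph{fresh} if it is not yet in the graph. Adding edges in this way never lowers the excess.

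On a successful word no two tokens meet. Consider the last fresh edge of a token. Its head is already in the graph: either it is some $y_i$, or the next edge of the token was used at an earlier time. So the excess rises by at least $d$ if every token takes a fresh edge.

We claim that, for a uniform word, the following has probability at most $n^{-5}$: no tokens meet, the excess stays below $dj$, and a given token takes no fresh edge. Call a vertex \emph{full} if all its $k$ edges are in the graph. At most $dj$ vertices have outdegree~0, so while the excess is below $dj$, at most $B$ vertices are full. From any vertex, a path of length at most $B$ leads to a vertex that is not full. Hence in each block of $B+1$ letters, with conditional probability at least $k^{-B-1}$, the token takes a fresh edge, or two tokens meet, or a new vertex becomes full. The last alternative occurs at most $B$ times. The claim follows if $C$ is large enough.

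So each further word, with probability at least $p/2$, raises the excess by $d$ or leaves it at least $dj$. By~\eqref{eq:excess}, $(p/2)^j\le n^{1-d(j-2)}$. This gives $p\le2n^{-d+9/j}$, a contradiction.

2. Suppose the probability is $p>n^\theta k^{-2t}$, and call the words in question successful. If $u_1$ is successful, then $H_1$ is connected. By Lemma~\ref{lem:one}, the first $2t$ steps of the next path from $x$ stay in $H_i$ with probability $O(\ell)k^{-2t}\le p/2$. If they do not, and the word is successful, then the excess rises. Indeed, either the first common vertex of the two paths is new and has two incoming edges, or the path from $x$ re-enters $H_i$. Hence $(p/2)^j\le n^{3-j}$ by~\eqref{eq:excess}, a contradiction.

3. The paths from any $j'$ states of one fibre form a connected graph. By Lemma~\ref{lem:count}, a given word has a fibre larger than $n^\theta$ with probability at most $n^{1-\theta j'+o(1)}$. There are $n^{O(1)}$ words, so it suffices to take $j'$ large.
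\end{proof}

\begin{lemma}\label{lem:merge}
Almost surely, any two states are merged by a word of length at most $2\ell+1$.
\end{lemma}
\begin{proof}
Fix $x\ne x'$. Let $\mathcal B$ be the event that Lemma~\ref{lem:mix} holds but no such word merges $x$ and $x'$. Suppose $\mathcal B$ holds, and read a uniform $u\in\Sig^{2\ell}$ from both states. With probability $1-o(1)$, the state $p=xu$ is not visited by either path during the first $\ell$ steps. Stop both paths when $p$ is first visited, and let $p'\ne p$ be the position of the other path. Each pair $(p,p')$ arises with probability at most $2\ell n^{-2+\theta}$. So at least $n^{2-2\theta}$ pairs arise, each through paths that use no edge leaving $p$.

Now \emph{hide} each state independently with probability $1/\ell$. Call $(p,p')$ \emph{visible} if $p$ is hidden, $p'$ is not, and some word of length at most $2\ell$ takes $\{x,x'\}$ to $\{p,p'\}$ using no edge that leaves a hidden state. Each pair above is visible with probability at least $\ell^{-1}(1-1/\ell)^{4\ell+2}\ge n^{-\theta}$. So with probability at least $n^{-3\theta}/2$ there are at least $n^{2-3\theta}/2$ visible pairs. By Lemma~\ref{lem:mix}, Part~3, they give at least $n^{2-4\theta}/2$ distinct pairs $(p,p'a)$.

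These last pairs are determined by the hidden set and the edges leaving the other states. Given this information, the states $pa$ for hidden $p$ are independent and uniform. If there are that many pairs, the probability that $pa\ne p'a$ for all of them is at most $\exp(-n^{1-4\theta}/2)$. Therefore $\Pr(\mathcal B)\le2n^{3\theta}\exp(-n^{1-4\theta}/2)$, and a union bound over $x,x'$ finishes the proof.
\end{proof}

\subsection{Sizes of Fibres}

Let $Z_0=1,Z_1,\dots$ be a Galton--Watson process with Poisson offspring of mean~1. Put $p_i=\Pr(Z_i>0)$ and $\rho_i=\Pr(Z_i=1)$. Then $\mathbb EZ_i=1$, $\mathbb EZ_i^2=i+1$ and $p_{i+1}=1-e^{-p_i}$. The recursion gives $p_i-p_{i+1}\le p_i^2/2$, and $p_i<2/(i+2)$ for $i\ge1$. Differentiating the iterated generating function at~0 gives, for $i\ge1$,
\begin{equation}\label{eq:rho}
\rho_i=\prod_{j=1}^i(1-p_j)>\frac2{(i+1)(i+2)},\qquad\text{and so}\qquad\sum_{i\ge1}\rho_i>1 .
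\end{equation}
Let $N_s(w)$ be the number of states $z$ with $|w^{-1}z|=s$.

\begin{lemma}\label{lem:gw}
Almost surely, $|N_s(w)-n\Pr(Z_{|w|}=s)|\le n^{0.9}$ for all $s$ and all words $w$ of length at most $2T$.
\end{lemma}
\begin{proof}
Search backward from $z$ along $w$. Suppose at most $n^{0.2}$ states have been found, all distinct. Then the number of predecessors of the next state is within $O(n^{-0.8})$ of Poisson(1) in total variation, and a known state is among them with probability $O(n^{-0.8})$. The Galton--Watson tree has more than $n^{0.2}$ vertices in generations $0,\dots,2T$ with probability at most $(2T+1)n^{-0.2}$. Hence $\mathbb EN_s(w)$ is within $O(n^{0.81})$ of $n\Pr(Z_{|w|}=s)$.

Now change one edge. The paths that first use it at a given time end together, both before and after the change. So at most $2|w|$ fibres change, and $N_s(w)$ changes by at most $2|w|$. By McDiarmid's inequality, a deviation of $n^{0.9}/2$ has probability $\exp(-\Omega(n^{0.8}/T^2))$. This allows a union bound over $s$ and $w$.
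\end{proof}

\section{Atoms with Few Uncomplemented Quotients}\label{sec:atoms}

The profile of a fixed word contains about half of the states. To get a small profile, we merge all states but one, while keeping the remaining state apart from the others.

\begin{definition}
A state $z$ is \emph{separated} from a set $O$ of states if $zu\notin Ou$ for at least half of the words $u\in\Sig^\ell$.
\end{definition}

\begin{proposition}[Isolation]\label{prop:iso}
Almost surely, whenever $1\le|O|\le n^{1-5\theta}$ and $z$ is separated from $O$, there is a word $v$ with $zv\in F$ and $Ov\cap F=\emptyset$.
\end{proposition}
\begin{proof}
We use induction on $|O|$. First let $O=\{o\}$. By Lemma~\ref{lem:mix}, Part~1, at least $n^{2-\theta}/2$ pairs of distinct states have the form $(zu,ou)$. Among them are $n^{1-\theta}/8$ disjoint pairs. The set $F$ is independent of the transitions, so the probability that none of these pairs lies in $F\times(Q\setminus F)$ is at most $(3/4)^{n^{1-\theta}/8}$. A union bound over $(z,o)$ settles this case.

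Now let $o_1,o_2\in O$ be distinct. For all states $p,p'$ fix a merging word $\mu(p,p')$ of length at most $2\ell+1$. Choose $u,u'\in\Sig^\ell$ independently and uniformly, and put $w=u\,\mu(o_1u,o_2u)$. Then $|Ow|<|O|$. For $o\in O$, let $E_o$ be the event that $zu\notin Ou$ and $zwu'=owu'$.

Fix $u'$ and one of the five possible patterns of equalities among $o_1u$, $o_2u$ and $ou$. Suppose these take $d-1$ distinct values. There are at most $n^{d-1}$ choices for the values, and they determine $\mu(o_1u,o_2u)$. For $E_o$ to hold, $zu$ must differ from these values and lie in a specified fibre of $\mu(o_1u,o_2u)u'$. This leaves at most $n^\theta$ choices for $zu$. Each resulting $d$-tuple has probability at most $n^{-d+\theta}$. Thus $\Pr(E_o)\le5n^{-1+2\theta}$, and $\sum_o\Pr(E_o)\le5n^{-3\theta}$.

Since $zu\notin Ou$ with probability at least $1/2$, some choice of $u$ satisfies $\Pr_{u'}(zwu'\in Owu')\le10n^{-3\theta}$. For this choice $zw$ is separated from $Ow$, and the induction hypothesis applies.
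\end{proof}

Call a state \emph{good} if it lies in a profile with at most $T^{3/2}$ states. Let $Y$ be the set of states that form a one-element fibre of $a^T$.

\begin{theorem}[Small profiles]\label{thm:small}
Almost surely:
\begin{enumerate}
\item For every state $x$, the state $xu$ is good for at least half of the words $u\in\Sig^\ell$.
\item $|Y|\ge n/T^2$, and $\{y\}$ is a profile for all but $o(|Y|)$ states $y\in Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $w=a^T$ and $I=Qw$. By Lemma~\ref{lem:gw}, $2\le|I|\le3n/T\le n^{1-5\theta}$. Call $z\in I$ \emph{isolated} if it is separated from $I\setminus\{z\}$. By Proposition~\ref{prop:iso}, $w^{-1}z$ is then a profile.

1. For every $u\in\Sig^\ell$,
\[ |I|-|Iu|\le n(p_T-p_{T+\ell})+2n^{0.9}\le3n\ell/T^2 .\]
So $u$ merges at most $6n\ell/T^2$ elements of $I$ with other elements of $I$. By averaging, at most $12n\ell/T^2$ elements of $I$ are not isolated. Since $\mathbb EZ_T^2=T+1$, Lemma~\ref{lem:gw} shows that the fibres of $w$ of size at most $T^{3/2}$ cover all but $2n/\sqrt T$ states. Hence only $O(n\ell/\sqrt T)$ states are not good. By Lemma~\ref{lem:mix}, Part~1, $xu$ is one of them with probability $O(\ell n^\theta/\sqrt T)=o(1)$.

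2. The bound on $|Y|$ follows from~\eqref{eq:rho} and Lemma~\ref{lem:gw}. As $\rho_{T+\ell}\ge(1-2\ell/T)\rho_T$, we have $N_1(wu)\ge(1-o(1))|Y|$ uniformly in $u\in\Sig^\ell$. If $\{y\}$ is a fibre of $wu$, then $y\in Y$, and $u$ merges $yw$ with no other element of $I$. By averaging, $yw$ is isolated for all but $o(|Y|)$ states $y\in Y$.
\end{proof}

\section{Minimal NFAs}\label{sec:nfa}

\subsection{Introduction and Motivation}

Over two letters a DFA may contain two states with the same successors, and then nondeterminism can help a little.

\begin{example}
Take the states $0,1,2,3$, with $0$ initial and $1,3$ final. Let $0$ and $1$ go to $2$ under $a$ and to $3$ under $b$. Let $2$ and $3$ go to $1$ under $a$ and to $0$ under $b$. This DFA is minimal, and its quotients satisfy $K_1=K_0\cup\{\eps\}$ and $K_3=K_2\cup\{\eps\}$. There is an equivalent NFA with the three states $K_0$, $K_2$ and $\{\eps\}$. \hfill$\blacksquare$
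\end{example}

In general, the languages $K\setminus\{\eps\}$ together with $\{\eps\}$ are the states of an NFA for $L$. Under a letter $c$, the state $K\setminus\{\eps\}$ goes to $(c^{-1}K)\setminus\{\eps\}$, and also to $\{\eps\}$ if $c\in K$. Therefore $\ns(L)\le r(L)+1$ for every $L$.

For the lower bound we assign to each accessible state a word accepted from it, so that no two states accept each other's words. Small profiles deal with states that are far apart. States that are merged by short words need more care, and we treat them first.

\subsection{Forbidden Edges}

In this subsection all cycles and forks lie in $R$.

\begin{definition}
A \emph{fork} is a pair of distinct states merged by two words $u,v$ of length at most $3t$ with different first letters. We take $u$ and $v$ so that no proper prefix of either merges the pair. If $\{u,v\}=\{a,b\}$, the two states are \emph{twins}.
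\end{definition}

Let $\{x,x'\}$ be a fork. Its four paths form a connected graph, which has excess at most~0 by Lemma~\ref{lem:one}. Both $x$ and $x'$ have outdegree at least~2, and only $xu$ and $xv$ can have outdegree~0. So $xu\ne xv$, the excess is~0, and the remaining vertices have outdegree~1. Now $xu$ and $xv$ have indegree at least~2, and only $x$ and $x'$ can have indegree~0. It follows that the graph is a cycle, on which $x$ and $x'$ are the only vertices with two outgoing edges. By Lemma~\ref{lem:one} again, the pair determines this cycle.

We \emph{forbid} some edges. Each forbidden edge has a \emph{cause}, which is a cycle.
\begin{enumerate}
\item On each directed cycle of length at most $3t$, forbid one edge.
\item For each fork, other than twins when $k=2$, forbid one of its two first letters at both states. Choose a letter outside $\{a,b\}$ if possible, and otherwise the first letter of a shortest word among $u,v$.
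\item If $k=2$, \emph{discard} one state from each pair of twins, and forbid all edges entering it.
\end{enumerate}
Let $R'$ consist of the accessible states that are not discarded.

\begin{lemma}\label{lem:sigma}
Almost surely there is a map $\sigma\colon R'\to\Sig$ such that no edge $(x,\sigma(x))$ is forbidden and the pairs $(\sigma(x),x\sigma(x))$ are distinct.
\end{lemma}
\begin{proof}
Form a multigraph whose vertices are the pairs $(c,z)$ with $c\in\{a,b\}$ and $z\in Q$. Each $x\in R$ is an edge joining $(a,xa)$ to $(b,xb)$.

Almost surely at least $2e^{-k}n/3$ states have no incoming edge, so $|R|\le(1-e^{-k}/2)n$. If $R$ is explored breadth first, the successive pairs $(xa,xb)$ are independent and uniform. So our multigraph is contained in a random bipartite multigraph on $n+n$ vertices with $(1-e^{-k}/2)n$ independent edges. This is subcritical, and almost surely its components have $O(\log n)$ edges.

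We modify the multigraph as follows. Remove one state from each pair of twins. For $k=2$ this is the discarded state. For $k\ge3$, let $\sigma$ assign to it a fixed third letter. By Lemma~\ref{lem:one}, these third edges are not forbidden and have distinct heads. By the same lemma, no remaining state has both its $a$-edge and its $b$-edge forbidden. If one of them is forbidden, turn the state into a loop at the vertex given by the other. Call the result $G$.

It suffices to show that each component of $G$ has at most one cycle, where a loop counts as a cycle. For then every edge of $G$ can be assigned an endpoint of its own, and this defines $\sigma$.

Suppose a component has two cycles. Two cycles and a path joining them can be chosen so that they give at most three short zigzags in $\cD$. Add the causes of the loops involved, and their forbidden edges. By Lemma~\ref{lem:one}, the resulting graph has only one cycle $\mathcal C$. So every closed trail in it, and every cause, equals $\mathcal C$. There are three cases.

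\emph{Neither cycle is a loop.} Then they give two different closed trails, which is impossible.

\emph{Exactly one is a loop.} The other cycle gives a closed trail with at least two vertices of outdegree~2, and this trail is the cause of the loop. So it is the cycle of a pair of twins. But one of these twins was removed.

\emph{Both are loops,} at states $p\ne p'$. They have the same cause, so Rule~1 did not produce them. A zigzag trail joins $p$ to $p'$ using no forbidden edge. Under Rule~3, this trail and the two forbidden edges form a closed trail with edges entering the discarded state; but $\mathcal C$ has no such edge. Under Rule~2, $\{p,p'\}$ is a fork with first letters $a$ and $b$. Edges outside $\mathcal C$ are bridges, so the trail lies in $\mathcal C$. Only $p$ and $p'$ have outdegree~2 on $\mathcal C$, so the trail has length~2. Thus the letter that is not forbidden merges $p$ and $p'$. By the choice in Rule~2, so does the forbidden letter. Hence $p$ and $p'$ are twins, and one of them was removed.
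\end{proof}

Let $\alpha$ be a word and $x\in Q\alpha$. The edge $(x,c)$ is \emph{private after} $\alpha$ if $x'c\ne xc$ for every other state $x'\in Q\alpha$. We write $\alpha_i$ for the prefix of $\alpha$ of length $i$.

\begin{lemma}\label{lem:private}
Almost surely the following holds for all $q\in Q$ and $\alpha\in\Sig^t$. If the path reading $\alpha$ from $q$ repeats no state, then for all but $t/3$ indices $i<t$, both $(q\alpha_i,a)$ and $(q\alpha_i,b)$ are private after $\alpha_i$.
\end{lemma}
\begin{proof}
Fix $q$ and $\alpha$, and let $D$ and $K$ be large constants. Expose the path, and then the $a$-edges and $b$-edges leaving it. Next, for each $D\le i<t$ and $c\in\{a,b\}$, search backward from $q\alpha_ic$. First find its $c$-predecessors other than $q\alpha_i$, and then continue backward along the last $D$ letters of $\alpha_i$. Reveal predecessors one at a time. Stop the search, and say that it \emph{fails}, if it finds $K$ states or reaches depth $D+1$. If a search dies out, the edge $(q\alpha_i,c)$ is private after $\alpha_i$.

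A \emph{coincidence} is an exposed edge between two states that were both seen before. We abandon a search when it meets a coincidence. We skip it if another $c$-edge into its root was exposed in the first stage. Each coincidence causes at most two searches to be abandoned or skipped. Only $O(t)$ states are ever seen, so four or more coincidences occur with probability $n^{-4+o(1)}$.

In a search that is carried out, no state is asked for its predecessors under a letter for which it was asked before. Given the past, each number of new predecessors is therefore dominated by a binomial variable with parameters $n$ and $1/(n-O(t))$. So the search fails with conditional probability at most $\eta=p_{D+1}+(D+1)/K+o(1)$. At least $t/4$ searches fail with probability at most $2^{2t}\eta^{t/4}$. Since $t=\Theta(\log n)$, this is below $n^{-4}$ when $D$ and $K$ are suitably large. Finally $t/4+D+6\le t/3$, and there are only $nk^t$ choices of $(q,\alpha)$.
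\end{proof}

\subsection{A Fooling Set}

\begin{proposition}\label{prop:fool}
Almost surely $L(\cD)$ has a fooling set of size $|R'|$.
\end{proposition}
\begin{proof}
Fix $\cD$ satisfying all the preceding statements. Each $q\in R'$ chooses a word $\alpha(q)$ of length $t$, one letter at a time. Suppose it has read $\beta$ and is at $x=q\beta$. Its \emph{options} are $\sigma(x)$ and each $c\in\{a,b\}$ for which $(x,c)$ is private after $\beta$ and not forbidden. It picks one option uniformly. The path uses no forbidden edge, so it stays in $R'$.

\emph{(i) If distinct states $q,q'\in R'$ can both choose the prefix $\beta$, then $q\beta\ne q'\beta$.} Indeed, at the first merging step neither edge would be private. Both would then be given by $\sigma$, contrary to Lemma~\ref{lem:sigma}.

\emph{(ii) Each word is chosen as $\alpha(q)$ with probability at most $2^{-t/2}$.} By Rule~1, the path repeats no state. By Lemma~\ref{lem:one}, all forbidden edges leaving the path have the same cause, and there are at most two of them. (Under Rule~3, two such edges would close a second cycle.) By Lemma~\ref{lem:private}, at least $2t/3-2\ge t/2$ steps offer two or more options.

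Next $q$ chooses $u(q)$ uniformly among the words $u\in\Sig^\ell$ for which $q\alpha(q)u$ is good. By Theorem~\ref{thm:small}, this restriction at most doubles any probability. Put $w(q)=\alpha(q)u(q)$. Different states make their choices independently.

For each good state $y$, fix a word $v(y)$ whose profile $S(y)$ contains $y$ and has at most $T^{3/2}$ states. Say that $q$ \emph{captures} $q'\ne q$ if $q'w(q)\in S(qw(q))$. The capture is \emph{early} if the prefix of $w(q)$ of length $3t$ merges $q$ and $q'$, and \emph{late} otherwise. Lemma~\ref{lem:mix} gives three bounds.
\begin{itemize}
\item Whatever it chooses, $q$ captures at most $T^{3/2}n^\theta$ states, and at most $n^\theta$ of them early.
\item A given state captures another given state late with probability at most
\[ 2\big(n^\theta k^{-2t}+nT^{3/2}n^{-2+\theta}\big)\le3n^\theta k^{-2t}. \]
The first term covers the case that $w(q)$ merges the two states, and the second the case that it does not.
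\item The sum over $q'$ of the probability that $q'$ captures $q$ early is at most $k^{3t}\cdot n^\theta\cdot2k^{-2t}=2n^\theta k^t$. Here we sum over the prefixes of length $3t$ and over the states that each merges with $q$.
\end{itemize}

\emph{(iii) If $q$ and $q'$ capture each other early, then $\alpha(q)=\alpha(q')$.} Otherwise let $\beta$ be the longest common prefix of these words, and let $c\ne c'$ be their next letters. By~(i), $q\beta\ne q'\beta$. So these two states form a fork with first letters $c$ and $c'$. Under Rule~2, one of the edges $(q\beta,c)$ and $(q'\beta,c')$ is forbidden. Under Rule~3, one of the two states is discarded. Both are impossible.

Let $A_{qq'}$ be the event that $q$ and $q'$ capture each other. By (ii), (iii) and the three bounds, for every $q$,
\[
\sum_{q'}\Pr(A_{qq'})\le3n^\theta k^{-2t}\big(T^{3/2}n^\theta+2n^\theta k^t\big)+n^\theta2^{-t/2}=o(1).
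\]
The asymmetric Local Lemma~\cite{MR} says that a family of events can be avoided if each has probability at most $1/8$, and the probabilities of the events on which it depends sum to at most $1/4$. The event $A_{qq'}$ depends only on the choices of $q$ and $q'$. Hence there are choices for which no two states capture each other.

Let $x_q$ be a word leading from the initial state to $q$, and let $y_q=w(q)\,v(qw(q))$. Then $x_qy_q\in L(\cD)$. For $q'\ne q$, we have $x_{q'}y_q\in L(\cD)$ only if $q$ captures $q'$. So the pairs $(x_q,y_q)$ form a fooling set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfa}]
We apply Propositions~\ref{prop:transfer} and~\ref{prop:fool}. If $k\ge3$, then $R'=R$, so $m\le\ns(L)\le m$.

Let $k=2$. By Lemma~\ref{lem:one}, the pairs of twins are disjoint. So $|R'|$ is the number of distinct pairs $(xa,xb)$ with $x\in R$, which is at least $r(L)$. Thus $r(L)\le|R'|\le\ns(L)\le r(L)+1$. The probability that there are $j$ disjoint pairs of twins is at most $1/j!$, so almost surely $|R'|\ge m-\log_2m$. When the accessible part is minimal, as it is in the proof of Proposition~\ref{prop:transfer}, we have $r(L)=|R'|$.
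\end{proof}

So the phenomenon found in~\cite{BT}, that no minimal NFA need be atomic, is rare.

\begin{corollary}
If $k\ge3$, almost all languages have an atomic minimal NFA. If $k=2$, almost all languages have an atomic NFA with at most $\ns(L)+1$ states.
\end{corollary}
\begin{proof}
If $k\ge3$ or $r(L)=m$, take the minimal DFA. Otherwise $\{\eps\}$ is a difference of two quotients, so the NFA with $r(L)+1$ states described above is atomic.
\end{proof}

\section{Star Height and Regular Expressions}\label{sec:star}

\subsection{Background}

The \emph{cycle rank} of an acyclic digraph is~0. For a strongly connected digraph with a cycle, it is one more than the least cycle rank obtained by deleting a vertex. In general it is the maximum over the strong components. By Eggan's theorem~\cite{Egg}, the star height of $L$ is the least cycle rank of an NFA for $L$, with $\eps$-transitions allowed. Gruber and Holzer~\cite{GH08} proved that a language with a regular expression of length $s\ge2$ has star height $O(\log s)$.

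We look for a large, well-connected part of $\cD$ in which transitions can be traced backward uniquely. By~\eqref{eq:rho}, we can fix constants $J$ and $\mu$ with $1<\mu<\rho_1+\dots+\rho_J$.

\begin{definition}
For $c\in\{a,b\}$, a \emph{$c$-move} is a pair $(x,z)$ of distinct states such that $(c^j)^{-1}z=\{x\}$ for some $1\le j\le J$. Its \emph{label} is one such word $c^j$.
\end{definition}

If $(x,z)$ is a move and $\{z\}$ is a profile, then so is $\{x\}$. At most $J$ $c$-moves start at any state, and at most $J$ end there.

Almost surely there are at least $\mu n$ $c$-moves for each $c\in\{a,b\}$. Indeed, $\sum_{j\le J}N_1(c^j)$ overcounts the moves only at states that lie on $c$-cycles of length at most $J$. The expected number of such states is at most $J$, so Lemma~\ref{lem:gw} applies.

\subsection{Hubs}

\begin{lemma}\label{lem:hubs}
Almost surely there is a digraph $\Gamma$ whose vertices are $N=\Omega(n)$ states, called \emph{hubs}, with the following properties.
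\begin{enumerate}
\item Each hub owns a set of moves, and no move has two owners. Each arc $x\to x'$ is labelled by a non-empty sequence of moves leading from $x$ to $x'$, each owned by $x$ or $x'$.
\item For every set $X$ of at most $N/5$ hubs, $\Gamma-X$ has a strong component $\Gamma(X)$ with more than $N/2$ hubs.
\item For every hub $x$ of $\Gamma(\emptyset)$, the set $\{x\}$ is a profile.
\end{enumerate}
\end{lemma}
\begin{proof}
Generate the action of $b$ as $\pi^{-1}g\pi$, where $g$ is a uniform map and $\pi$ is an independent uniform permutation. Condition on $g$ and on the action of $a$. The $a$-moves are now arcs on $n$ \emph{left} nodes, which are the states. The $b$-moves are arcs on $n$ \emph{right} nodes, the points on which $g$ acts. The permutation $\pi$ is a uniform perfect matching between the two sides, and matched nodes represent the same state.

We reveal $\pi$ gradually, and mark every node we touch as \emph{used}. Initially the nodes of $Y$ are used; there are $o(n)$ of them. Let $\xi$ be a small constant and $M$ a large one. Fewer than $\xi n$ nodes will be used while hubs are being grown.

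To \emph{expand} a node, reveal its partner. If the partner is unused, take the unused heads of its outgoing arcs as children. At least $(\mu-2J\xi)n$ arcs on each side have both ends unused. So the expected number of children, given the past, is at least $\mu'=\mu-2J\xi$, and $\mu'>1$ for small $\xi$. The partner is a used node with probability at most $2\xi$. Backward expansion is defined symmetrically, using incoming arcs.

\emph{Growing a hub.} Choose an $a$-move $(x,z)$ with unused ends, and expand $z$. With probability at least $1/J$ this gives a right node; declare the children \emph{active}. In each further step, expand an active node and then each of its children, and declare the grandchildren active. A node ceases to be active once its partner is revealed.

The number of active nodes changes in each step by a bounded amount. The conditional mean of this change is at least $\mu'^2-1-2J\xi$, which exceeds a fixed positive constant for all small $\xi$. Hence $\exp(-\lambda\cdot\#\text{active})$ is a supermartingale for a fixed $\lambda>0$, and the expected time to reach $0$ or $4M$ active nodes is $O(M)$. So with probability bounded away from zero, we reach $4M$ active nodes within $O(M)$ steps, after which we stop. These right nodes are the \emph{exits} of $x$.

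Proceed in the same way backward from $x$, to get $4M$ left nodes, the \emph{entrances} of $x$. If both searches succeed, $x$ becomes a hub, and it owns the moves of its two search trees.

Each attempt uses $O(M)$ nodes, so we can make $\Omega(\xi n/M)$ attempts. Almost surely they yield at least $c_1\xi n/M$ hubs, where $c_1>0$ depends on neither $\xi$ nor $M$. Almost surely at most $3\xi^2n$ revealed partners are used nodes. So, for a small fixed $\xi$, at least half of the hubs still have $2M$ exits and $2M$ entrances with unrevealed partners. Keep these $N$ hubs. Then $c_2n\le NM\le\xi n$, where $c_2>0$ is independent of $M$.

\emph{Joining the hubs.} Reveal the partners of $M$ such exits of each hub. Put an arc $x\to x'$ in $\Gamma$ whenever one of these exits of $x$ is matched with an entrance of $x'$. This gives Part~1.

For two given disjoint sets of $\lceil N/10\rceil$ hubs, the probability that no arc goes from the first to the second is at most
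\[ \exp\big(-(NM)^2/(100n)\big)\le\exp(-c_2MN/100). \]
Fix $M$ large. Since there are at most $4^N$ pairs of sets, almost surely such an arc always exists. List the hubs of $\Gamma-X$ component by component in topological order. Some arc goes from the last $\lceil N/10\rceil$ hubs to the first $\lceil N/10\rceil$. So all the hubs between these two groups lie in one strong component. This gives Part~2.

\emph{Reaching a singleton profile.} Fewer than $2\xi n$ partners have been revealed so far. A node of $Y$ can have been matched only as such a partner, and each partner lies in $Y$ with conditional probability at most $2|Y|/n$. So almost surely at least half of $Y$ is still unmatched. Now reveal the partners of $M$ further exits of each hub of $\Gamma(\emptyset)$. There are $\Omega(n)$ such exits, so almost surely $\Omega(|Y|)$ of them are matched with nodes of $Y$. By Theorem~\ref{thm:small}, Part~2, $\{y\}$ is a profile for one of these nodes $y$. Every hub of $\Gamma(\emptyset)$ reaches $y$ by a sequence of moves. This gives Part~3.
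\end{proof}

\subsection{Cycle Rank of an Arbitrary NFA}

\begin{lemma}\label{lem:rank}
Let $\Gamma$ be as in Lemma~\ref{lem:hubs}, and suppose the hubs of $\Gamma(\emptyset)$ are accessible. Put $K=2J(J+1)$. Then every NFA $\cN$ for $L(\cD)$ has cycle rank at least $\lfloor N/(5K)\rfloor$.
\end{lemma}
\begin{proof}
Consider a non-empty walk in $\Gamma(\emptyset)$ from $x$ to $x'$, with label $\lambda\in\Sig^*$. A \emph{test word} for it is a word $p\lambda v$, where $p$ leads from the initial state to $x$, and $v$ has profile $\{x'\}$. Test words exist and belong to $L(\cD)$. A test word for a walk is also a test word for each of its subwalks.

For a state $s$ of $\cN$, let $X_s$ be the set of hubs that own a move during which $s$ occurs in some accepting run on some test word. We count both ends of a move as part of it.

We claim that $|X_s|\le K$. Fix one such occurrence of $s$, and let $y$ be the state of $\cD$ at that moment. Consider any occurrence, say in a $c$-move that ends at $z$ and has $c^d$ left to read. The rest of its test word is $c^dv'$, where $v'$ has profile $\{z\}$. Join the first run up to $s$ to the second run from $s$. The result is an accepting run, so $yc^dv'\in F$, and therefore $z=yc^d$. There are at most $2(J+1)$ choices of $(c,d)$, and at most $J$ $c$-moves end at $z$. This proves the claim.

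Say that a set $W$ of states of $\cN$ \emph{carries} $\Gamma(X)$ if every non-empty walk in $\Gamma(X)$ has a test word with an accepting run that stays in $W$ while reading the label of the walk. The set of all states carries $\Gamma(\emptyset)$.

If $W$ carries $\Gamma(X)$, then so does one of the strong components of $W$. Otherwise, choose for each component a walk that it does not carry, and let $\omega$ be a closed walk in $\Gamma(X)$ containing all of them. A run in $W$ along $\omega^{|W|+1}$ reads some copy of $\omega$ inside one component, a contradiction.

Let $W'$ be such a component. It contains a cycle, since it carries arbitrarily long walks. Let $s\in W'$, and suppose $|X\cup X_s|\le N/5$. Then $\Gamma(X\cup X_s)\subseteq\Gamma(X)$, because each of these components contains more than half of the hubs. By the definition of $X_s$, the set $W'\setminus\{s\}$ carries $\Gamma(X\cup X_s)$.

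By induction on $i$, a set that carries $\Gamma(X)$, where $|X|+iK\le N/5$, has cycle rank at least $i$. Taking $X=\emptyset$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $n=\lceil m/\nu\rceil$, and suppose $|R|=m$. If some hub of $\Gamma(\emptyset)$ is inaccessible, then all of them are. They are then joined by $\Omega(n^2)$ simple directed paths outside $R$. Given $R$, the edges leaving the other states are independent and uniform. So the expected number of such paths is at most
\[ n\sum_{i\ge0}\big(k(n-m)/n\big)^i=O(n), \]
because $k(1-\nu)<1$. By Markov's inequality, this case has probability $O(1/n)$.

Otherwise Lemma~\ref{lem:rank} and Eggan's theorem show that the star height is $\Omega(n)$. The bound of Gruber and Holzer then shows that every regular expression has length $2^{\Omega(n)}$. Proposition~\ref{prop:transfer} completes the proof.
\end{proof}

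\section{Conclusions}\label{sec:conc}

For almost all regular languages over three or more letters, the minimal DFA is a minimal NFA, and a fooling set built from atoms certifies this. Over every alphabet with at least two letters, no NFA lowers the cycle rank of a typical minimal DFA by more than a constant factor, and regular expressions are typically exponentially long.

Three questions remain open. Over two letters, our bounds leave a gap of one state when $r(L)<m$. We have not shown that the minimal NFA is typically unique. Finally, we do not know whether the star height of almost every language is exactly the cycle rank of its minimal DFA.

\end{document}
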